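\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Q}{\mathbf{Qcoh}}
\DeclareMathOperator{\M}{\mathbf{Mod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
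\newcommand{\NN}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Tensor functors on quasi-coherent sheaves without cocontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be a quasi-compact quasi-separated scheme and $Y$ any scheme. We show that every symmetric monoidal functor $\Q(X)\to\Q(Y)$ is, in a unique way, the norm of an additive one along a finite \'etale cover of $Y$. Those which preserve sifted colimits are classified by the stack $\coprod_d[X^d/S_d]$. The component $d=1$ is the theorem of Brandenburg and Chirvasitu on cocontinuous tensor functors. For reduced or locally noetherian $Y$, preservation of reflexive coequalizers suffices if and only if there is no measurable cardinal; for general $Y$ it does not suffice. Finally, a cocontinuous functor is a pullback as soon as it preserves the structure sheaf and tensor products up to arbitrary, possibly unnatural, isomorphisms.
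\end{abstract}

\tableofcontents

\section{Introduction}

The pullback functor $f^*:\Q(X)\to\Q(Y)$ of a morphism of schemes $f:Y\to X$ commutes with colimits and with tensor products. Brandenburg and Chirvasitu \cite{BC} proved that these properties characterize pullbacks when $X$ is quasi-compact and quasi-separated: morphisms $Y\to X$ are the same as cocontinuous symmetric monoidal functors. How much of this hypothesis on the functor is needed, and which new functors appear when it is relaxed?

Cocontinuity consists of three conditions: preservation of finite direct sums, of filtered colimits, and of reflexive coequalizers. The tensor powers $M\mapsto M^{\otimes d}$ satisfy the last two but in general not the first. The same is true of their twisted forms, the \emph{norm} functors $\Nm_p:\Q(Z)\to\Q(Y)$ along finite \'etale morphisms $p:Z\to Y$ (\cite{KO,Fer,GNR}). Thus every span
\[X\xleftarrow{\ g\ }Z\xrightarrow{\ p\ }Y,\qquad p\text{ finite \'etale},\]
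gives a symmetric monoidal functor $\Nm_p\circ g^*$. These spans are the $Y$-points of the stack $\coprod_{d\ge0}[X^d/S_d]$. They are also the morphisms of the $2$-category on which Bachmann and Hoyois \cite{BH} base their theory of norms.

Work on Tannaka duality has concentrated on enlarging the class of $X$. Lurie \cite{Lur} treats quasi-compact stacks with affine diagonal under a tameness condition on the functor. Sch\"appi \cite{Sch} removed this condition for stacks with the resolution property, and Stefanich \cite{Ste} removed it in general. Hall and Rydh \cite{HR} treat coherent sheaves on noetherian stacks with affine stabilizers, and Bhatt \cite{Bha} proves a derived version for algebraic spaces. In all of these results the functors are additive, and those defined on all quasi-coherent sheaves are assumed cocontinuous. Our aim is to enlarge the class of functors.

Write $\Hom_{s\otimes}$ for the category of symmetric monoidal functors which preserve filtered colimits and reflexive coequalizers, with all monoidal natural transformations. Our main result (see \ref{main}) is:

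\begin{thmA}
Let $X$ be a quasi-compact quasi-separated scheme and $Y$ any scheme. Then $(g,p)\mapsto\Nm_p\circ g^*$ is an equivalence
\[\Hom\Bigl(Y,\coprod_{d\ge0}[X^d/S_d]\Bigr)\simeq\Hom_{s\otimes}\bigl(\Q(X),\Q(Y)\bigr).\]
\end{thmA}

The component $d=1$ is the theorem of \cite{BC}, which we use in the proof. The new ingredient needs no exactness hypothesis at all: \emph{every} symmetric monoidal functor from an additive tensor category to $\Q(Y)$ is uniquely the norm of an additive one (Theorem \ref{structure}). It therefore extends Stefanich's theorem for stacks in the same way.

The next result concerns filtered colimits (see \ref{auto}, \ref{measurable} and \ref{exotic}).

\begin{thmB}
Let $X$ be a non-empty quasi-compact quasi-separated scheme. The following are equivalent:
\begin{enumerate}
\item There is no measurable cardinal.
\item If the local rings of $Y$ have nilpotent nilradicals, for instance if $Y$ is reduced or locally noetherian, then every symmetric monoidal functor $\Q(X)\to\Q(Y)$ which preserves reflexive coequalizers is of the form $\Nm_p\circ g^*$.
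\end{enumerate}
Without the condition on $Y$, the second statement is false.
\end{thmB}

We do not determine the exact class of $Y$ for which the second statement holds. The remaining hypothesis, on reflexive coequalizers, is redundant in Theorem A precisely when all local rings of $X$ are fields (Proposition \ref{needed}).

Alternatively, one can keep cocontinuity and give up the monoidal structure (see \ref{unnatural}).

\begin{thmC}
Let $X$ be a quasi-compact quasi-separated scheme, $Y$ any scheme, and $F:\Q(X)\to\Q(Y)$ a cocontinuous functor. Suppose that $F(\O_X)\cong\O_Y$ and that for each pair $M,N$ there exists some isomorphism $F(M\otimes N)\cong F(M)\otimes F(N)$. Then $F\cong f^*$ for a unique morphism $f:Y\to X$.
\end{thmC}

No naturality, associativity or symmetry is required here. The proof follows the localization strategy of \cite{BC}, but replaces the diagram arguments by a finiteness argument. For related work, see Nyman's Eilenberg--Watts theorem for schemes \cite{Nym} and the construction of monoidal structures in \cite[Section 4.2]{IO}.

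The model for Theorem B is the theorem of Trnkov\'a \cite{Trn} and Blass \cite{Bla} relating exact endofunctors of the category of sets to measurable cardinals. We claim no novelty for its special case of linear functors between categories of vector spaces, which to our recollection has been studied by Chirvasitu.

Section 2 fixes terminology and recalls norms. Section 3 proves Theorem A, first for split functors and then by descent. Section 4 proves Theorem B and contains the counterexamples. Section 5 proves Theorem C, first for local $Y$ and then in general.

\section{Preliminaries on tensor functors}

\subsection{Definition of tensor functors}

Rings are commutative and unital. A \emph{tensor category} is a symmetric monoidal category, with unit $1$. It is \emph{additive} if the underlying category is additive and $\otimes$ is additive in each variable. A \emph{tensor functor} is a strong symmetric monoidal functor. In contrast with \cite{BC}, it is not assumed to be additive. We write $\Hom_\otimes$ for the category of tensor functors and tensor natural transformations, invertible or not.

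We call a functor \emph{sifted} if it preserves filtered colimits and reflexive coequalizers. The cokernel of $u:M\to N$ is the coequalizer of the reflexive pair $(u,\id),(0,\id):M\oplus N\rightrightarrows N$. Hence an additive functor which preserves reflexive coequalizers is right exact, and a functor between cocomplete additive categories is cocontinuous if and only if it is additive and sifted. The full subcategories of $\Hom_\otimes$ formed by the sifted and by the cocontinuous functors are denoted $\Hom_{s\otimes}$ and $\Hom_{c\otimes}$.

Tensor functors preserve dualizable objects, and tensor natural transformations are invertible on such objects. The dualizable objects of $\Q(Y)$ are the finite locally free modules. If $X$ is quasi-compact and quasi-separated, then $\Q(X)$ is the ind-completion of the category $\Q_{\mathrm{fp}}(X)$ of finitely presented modules (\cite[6.9.12]{EGA}). We will use the following result.

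\begin{thm}[{\cite[Theorem 3.4.3]{BC}}]\label{BC}
If $X$ is a quasi-compact quasi-separated scheme and $Z$ is any scheme, then $g\mapsto g^*$ is an equivalence from the discrete category $\Hom(Z,X)$ to $\Hom_{c\otimes}(\Q(X),\Q(Z))$.
\end{thm}

\subsection{Norms}

Let $p:Z\to Y$ be finite \'etale. \'Etale locally on $Y$ we have $Z=D\times Y$ for a finite set $D$. A quasi-coherent module on $Z$ is then a family $(M_d)_{d\in D}$ of modules on $Y$, and we put
\[\Nm_p\bigl((M_d)_{d\in D}\bigr)=\bigotimes_{d\in D}M_d.\]
The symmetry of the tensor product makes this functorial for bijections of $D$. By descent it defines a tensor functor $\Nm_p:\Q(Z)\to\Q(Y)$, compatible with base change and with isomorphisms of covers. We allow $Z=\emptyset$, in which case the norm is constant with value $\O_Y$.

\begin{defi}
For an additive tensor category $C$, let $\mathcal P(C,Y)$ be the following category. An object is a finite \'etale morphism $p:Z\to Y$ together with an additive tensor functor $G:C\to\Q(Z)$. A morphism $(p,G)\to(p',G')$ is a $Y$-isomorphism $\sigma:Z\to Z'$ together with a tensor natural transformation $G\to\sigma^*G'$.
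\end{defi}

Sending $(p,G)$ to $\Nm_p\circ G$ defines a functor
\[\Nm:\mathcal P(C,Y)\to\Hom_\otimes\bigl(C,\Q(Y)\bigr).\]
Finite \'etale covers and quasi-coherent modules satisfy descent. So, as $Y$ varies, $\Nm$ is a morphism of stacks of categories for the \'etale topology.

\subsection{Algebras of functions}

Let $C$ be an additive tensor category. For a finite set $S$ let $1^S$ be the product of $S$ copies of the algebra $1$. Give $C^S$ the componentwise tensor product. For $M=(M_s)\in C^S$ put
\[[M]=\bigoplus_{s\in S}M_s,\]
which is a $1^S$-module. The projections $q:[M]\otimes[N]\to[M\otimes N]$ onto the diagonal summands make $[-]:C^S\to C$ a lax tensor functor.

A map $\alpha:S\to T$ induces an algebra homomorphism $1^T\to1^S$ and a tensor functor $\alpha^*:C^T\to C^S$, where $(\alpha^*N)_s=N_{\alpha(s)}$. It also induces a transformation of lax tensor functors $[N]\to[\alpha^*N]$.

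\begin{lemma}\label{absolute}
Let $F:C\to\Q(Y)$ be any tensor functor, and put $A_S=F(1^S)$.
\begin{enumerate}
\item $A_S$ is a finite \'etale $\O_Y$-algebra, and the functor $S\mapsto\Spec A_S$ from finite sets to $Y$-schemes preserves finite products.
\item For $M,N\in C^S$, the map $F[M]\otimes_{A_S}F[N]\to F[M\otimes N]$ is an isomorphism. Thus $M\mapsto F[M]$ is a tensor functor from $C^S$ to $A_S$-modules.
\item For $\alpha:S\to T$ and $N\in C^T$, the map $A_S\otimes_{A_T}F[N]\to F[\alpha^*N]$ is an isomorphism of tensor functors in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The commutative algebra $1^S$ is dualizable, and its multiplication has a bimodule section. Both properties are expressed by identities involving only composition and $\otimes$, so $A_S$ inherits them. Hence $A_S$ is finite locally free and separable, that is, finite \'etale. Products are preserved because $F(1)=\O_Y$ and $1^S\otimes1^T\to1^{S\times T}$ is an isomorphism.

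2. Let $d_0,d_1:[M]\otimes1^S\otimes[N]\to[M]\otimes[N]$ be the actions on $[M]$ and on $[N]$. The source has one summand $M_s\otimes N_u$ for each $(s,t,u)\in S^3$. The map $d_0$ retains the summands with $s=t$, and $d_1$ retains those with $t=u$. Let $i:[M\otimes N]\to[M]\otimes[N]$ be the inclusion, and let $h$ send the summand $(s,u)$ identically to the summand $(s,u,u)$. Then
\[qd_0=qd_1,\qquad qi=\id,\qquad d_1h=\id,\qquad d_0h=iq.\]
So $q$ is a split coequalizer of $d_0$ and $d_1$, and every functor preserves it.

3. Apply part 2, for the set $T$, to $N$ and the family $M_t=1^{\alpha^{-1}(t)}$. Here $[M]=1^S$ and $[M\otimes N]=[\alpha^*N]$.
\end{proof}

\section{Proof of Theorem A}

Throughout this section $C$ is an additive tensor category.

\subsection{Splittings}

We first extract a finite \'etale cover from a tensor functor. For this we use the classical description of Boolean algebras as product preserving functors on non-empty finite sets. Write $S^D$ for the set of maps $D\to S$, and $2=\{0,1\}$.

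\begin{defi}
Let $D$ be a finite set. A \emph{$D$-splitting} of a tensor functor $F:C\to\Q(Y)$ is a family of algebra isomorphisms $F(1^S)\cong\O_Y^{S^D}$, natural in the finite set $S$. A tensor natural transformation between $D$-split functors is \emph{compatible} if it induces the identity of every $\O_Y^{S^D}$.
\end{defi}

\begin{ex}\label{standard}
If $(G_d)_{d\in D}$ are additive tensor functors, then $G_d(1^S)=\O_Y^S$. Hence $F=\bigotimes_dG_d$ has a canonical $D$-splitting. For $M\in C^S$, the primitive idempotents of $\O_Y^{S^D}$ cut out the summands of
\[F[M]=\bigoplus_{\varphi\in S^D}\ \bigotimes_{d\in D}G_d(M_{\varphi(d)}).\]
\end{ex}

\begin{lemma}\label{exists}
Every tensor functor $F:C\to\Q(Y)$ has a splitting \'etale locally on $Y$.
\end{lemma}

\begin{proof}
Put $E(S)=\Spec F(1^S)$. By Lemma \ref{absolute}, $E(2)$ is a Boolean algebra object among finite \'etale $Y$-schemes. After \'etale localization, this scheme and its operations are constant. So $E(2)\cong2^D\times Y$ as a Boolean algebra, for a finite set $D$.

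Every map $2^n\to2^m$ is given by Boolean polynomials. The resulting isomorphisms $E(2^n)\cong(2^n)^D\times Y$ are therefore natural for all maps between the sets $2^n$, $n\ge0$. Every non-empty finite set $S$ is a retract of some $2^n$. So they extend to natural isomorphisms $E(S)\cong S^D\times Y$ for $S\neq\emptyset$.

It remains to compute $E(\emptyset)=\Spec F(0)$. If $D\ne\emptyset$, then $E(\emptyset)$ maps to the equalizer of the sections $0,1:Y\to E(2)$. This equalizer is empty, as is $\emptyset^D\times Y$. If $D=\emptyset$, then $F(1\oplus1)\cong\O_Y$. The inclusion $\iota_0:1\to1\oplus1$ and the projection $\pi_1:1\oplus1\to1$ are split, so $F$ maps both to isomorphisms. Since $\pi_1\iota_0$ factors through $0$, the retract $F(0)$ of $\O_Y$ is all of $\O_Y$. Thus $E(\emptyset)=Y=\emptyset^D\times Y$. In both cases naturality for maps out of $\emptyset$ is automatic.
\end{proof}

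\begin{lemma}\label{unique}
Let $F$ be $D$-split, let $F'$ be $D'$-split, and let $\theta:F\to F'$ be a tensor natural transformation. There is a unique locally constant function $\sigma$ from $Y$ to the set of bijections $D\to D'$ such that $\theta$ is compatible once $D'$ is identified with $D$ by $\sigma$.
\end{lemma}

\begin{proof}
Since $1^S$ is dualizable, $\theta$ induces $Y$-isomorphisms $\theta_S:S^{D'}\times Y\to S^D\times Y$, natural in $S$. By naturality, $\theta_2$ is an isomorphism of Boolean algebras. Hence $\theta_2(\varphi)=\varphi\sigma$ for a unique locally constant $\sigma$. The maps $S\to2$ separate the points of $S^D$, so $\theta_S(\varphi)=\varphi\sigma$ for every $S$.
\end{proof}

\subsection{Split functors are tensor products}

Let $F$ be $D$-split. For $\varphi:D\to S$ and $M\in C^S$, let $F_\varphi(M)$ be the direct summand of $F[M]$ cut out by the idempotent of $\varphi$ in $A_S=\O_Y^{S^D}$. This decomposition refines the one into the cross effects of Eilenberg and Mac Lane.

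Equivalently, $F_\varphi(M)$ is the base change of $F[M]$ along the evaluation $A_S\to\O_Y$ at $\varphi$. By Lemma \ref{absolute}, $F_\varphi:C^S\to\Q(Y)$ is a tensor functor. Moreover, for $\alpha:S\to T$ and $N\in C^T$, the map $[N]\to[\alpha^*N]$ induces an isomorphism of tensor functors
\begin{equation}\label{basechange}
F_{\alpha\varphi}(N)\xrightarrow{\ \cong\ }F_\varphi(\alpha^*N).
\end{equation}
If $S$ is a point, then $F_\varphi=F$.

For $d\in D$ let $u_d:C\to C^D$ be the tensor functor which puts $M$ in position $d$ and $1$ in all other positions. Define the tensor functor
\[F^{(d)}=F_{\id_D}\circ u_d:C\to\Q(Y).\]
All these constructions are functorial for compatible transformations.

\begin{prop}\label{factor}
Let $F$ be a $D$-split tensor functor.
\begin{enumerate}
\item There is an isomorphism of tensor functors $F\cong\bigotimes_{d\in D}F^{(d)}$, natural for compatible transformations.
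\item Each $F^{(d)}$ is additive.
\item If $F=\bigotimes_dG_d$ as in Example \ref{standard}, then $F^{(d)}\cong G_d$, naturally in the family $(G_d)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Apply \eqref{basechange} to $\varphi=\id_D$ and the map from $D$ to a point. This gives
\[F(M)\cong F_{\id_D}(M,\dots,M)\cong F_{\id_D}\Bigl(\bigotimes_du_d(M)\Bigr)\cong\bigotimes_dF^{(d)}(M).\]
The last map is an isomorphism of tensor functors because $F_{\id_D}$ is symmetric.

2. Let $M_0,M_1\in C$, and let $\pi_i:M_0\oplus M_1\to M_i$ be the projections. Put $S=(D\setminus\{d\})\sqcup\{0,1\}$, and let $\alpha:S\to D$ collapse $\{0,1\}$ to $d$. The map $\alpha$ has exactly two sections $\varphi_0,\varphi_1$, where $\varphi_i(d)=i$. Extend $M_0,M_1$ to a family $M\in C^S$ by putting $1$ in the other positions.

As $1^D$-modules, $[u_d(M_0\oplus M_1)]=[M]$. The homomorphism $A_D\to A_S$ sends the idempotent of $\id_D$ to the sum of the idempotents of $\varphi_0$ and $\varphi_1$. Hence
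\[F^{(d)}(M_0\oplus M_1)=F_{\varphi_0}(M)\oplus F_{\varphi_1}(M).\]
We have $\varphi_i^*M=u_d(M_i)$, and the canonical map $[M]\to[\varphi_i^*M]$ is $[u_d(\pi_i)]$. By \eqref{basechange}, $F^{(d)}(\pi_i)$ maps $F_{\varphi_i}(M)$ isomorphically onto $F^{(d)}(M_i)$. It kills the other summand, because the homomorphism $A_S\to A_D$ induced by $\varphi_i$ kills the idempotent of $\varphi_{1-i}$. So $F^{(d)}$ preserves binary products, and is therefore additive.

3. By Example \ref{standard}, $F^{(d)}(M)=G_d(M)\otimes\bigotimes_{d'\ne d}G_{d'}(1)$.
\end{proof}

\subsection{Every tensor functor is a norm}

\begin{thm}\label{structure}
For every additive tensor category $C$ and every scheme $Y$, the functor
\[\Nm:\mathcal P(C,Y)\to\Hom_\otimes\bigl(C,\Q(Y)\bigr)\]
is an equivalence.
\end{thm}

\begin{proof}
This is a morphism of \'etale stacks. It is locally essentially surjective by Lemma \ref{exists} and Proposition \ref{factor}. It remains to prove full faithfulness, which is a local question.

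We may therefore assume that the two covers are $D\times Y$ and $D'\times Y$. Let
\[\theta:\bigotimes_{d\in D}G_d\to\bigotimes_{d\in D'}G'_d\]
be a tensor natural transformation. The isomorphism of covers in any preimage of $\theta$ must be the $\sigma$ of Lemma \ref{unique}. After localizing and relabelling, we may assume that $D=D'$ and that $\theta$ is compatible. We must show that $\theta=\bigotimes_d\theta_d$ for unique tensor natural transformations $\theta_d:G_d\to G'_d$.

By Proposition \ref{factor}(3), $\theta$ induces transformations $\theta^{(d)}:G_d\to G'_d$, and $(\bigotimes_e\theta_e)^{(d)}=\theta_d$ for every family $(\theta_e)$. This proves uniqueness. It also shows that the compatible transformations $\theta$ and $\bigotimes_d\theta^{(d)}$ induce the same map on each factor. By Proposition \ref{factor}(1), they are equal.
\end{proof}

\begin{lemma}\label{colimits}
Let $K$ be a filtered category or the shape of a reflexive pair, and suppose that $C$ has colimits of shape $K$. For $(p,G)\in\mathcal P(C,Y)$, the functor $F=\Nm_p\circ G$ preserves these colimits if and only if $G$ does.
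\end{lemma}

\begin{proof}
The question is \'etale local, so let $F=\bigotimes_dG_d$. The tensor product of $\Q(Y)$ preserves colimits of shape $K$ in all variables simultaneously. This gives one direction. Conversely, $G_d\cong F^{(d)}$ is a retract of the functor $M\mapsto F(M\oplus1^{D\setminus\{d\}})$. Adding a fixed summand preserves connected colimits, and a retract of a functor preserves every colimit which that functor preserves.
\end{proof}

Let $\Span(X,Y)$ be the groupoid of diagrams $X\xleftarrow{g}Z\xrightarrow{p}Y$ with $p$ finite \'etale. Finite \'etale covers of degree $d$ correspond to $S_d$-torsors. So $\Span(X,Y)$ is the groupoid of morphisms $Y\to\coprod_d[X^d/S_d]$.

\begin{thm}\label{main}
Let $X$ be a quasi-compact quasi-separated scheme and $Y$ any scheme. Then $(g,p)\mapsto\Nm_p\circ g^*$ is an equivalence
\[\Span(X,Y)\simeq\Hom_{s\otimes}\bigl(\Q(X),\Q(Y)\bigr).\]
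\end{thm}

\begin{proof}
By Theorem \ref{structure} and Lemma \ref{colimits}, the right hand side is equivalent to the full subcategory of $\mathcal P(\Q(X),Y)$ on the pairs $(p,G)$ with $G$ sifted. Since $G$ is additive, this means that $G$ is cocontinuous. By Theorem \ref{BC}, this subcategory is equivalent to $\Span(X,Y)$.
\end{proof}

If $p$ has degree $d$, then $\Nm_p(\O_Z^2)$ has rank $2^d$. Hence:

\begin{cor}
With $X,Y$ as above, a sifted tensor functor $F:\Q(X)\to\Q(Y)$ is a pullback if and only if the locally free module $F(\O_X^2)$ has rank $2$.
\end{cor}

\begin{cor}
With $X,Y$ as above, $\Span(X,Y)$ is equivalent to the category of tensor functors $\Q_{\mathrm{fp}}(X)\to\Q(Y)$ which preserve reflexive coequalizers.
\end{cor}

\begin{proof}
Apply Theorem \ref{structure} and Lemma \ref{colimits} to $C=\Q_{\mathrm{fp}}(X)$. Ind-completion identifies right exact tensor functors $C\to\Q(Z)$ with cocontinuous tensor functors $\Q(X)\to\Q(Z)$. Now use Theorem \ref{BC}.
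\end{proof}

\begin{ex}
Every finite \'etale cover of $\Spec\mathbb Z$ is trivial. So the sifted tensor endofunctors of the category of abelian groups are the powers $M\mapsto M^{\otimes d}$, $d\ge0$. The only tensor natural transformations between them are the permutations of the factors.
\end{ex}

\subsection{Categorification}

The groupoids $\Span(X,Y)$ are the morphism categories of a $2$-category in which composition is given by fibre products. The assignments $X\mapsto\Q(X)$ and $(g,p)\mapsto\Nm_p\circ g^*$ form a $2$-functor on it, as for any \'etale sheaf of tensor categories (\cite[Section 1.1]{BH}). Theorem \ref{main} now takes the following form.

\begin{thm}
The $2$-category of quasi-compact quasi-separated schemes and spans with finite \'etale right leg embeds fully faithfully into the $2$-category of cocomplete tensor categories and sifted tensor functors.
\end{thm}

\begin{rem}\label{stacks}
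The geometry of $X$ entered only through Theorem \ref{BC}. Let $X$ be a quasi-compact algebraic stack with affine diagonal. By \cite[Theorem 1.0.3]{Ste}, pullback identifies $\Hom(Z,X)$ with the groupoid of cocontinuous tensor functors $\Q(X)\to\Q(Z)$ and their isomorphisms. The same proof then identifies $\Span(X,Y)$ with the groupoid of sifted tensor functors $\Q(X)\to\Q(Y)$.
\end{rem}

\section{Infinite colimits}

\subsection{Direct sums}

Let $C$ be an additive tensor category with direct sums, and assume that $\otimes$ preserves them in each variable. Let $B$ be a ring and $G:C\to\M(B)$ an additive tensor functor. The comparison map
\[\bigoplus_iG(M_i)\to G\Bigl(\bigoplus_iM_i\Bigr)\]
is always injective, since the projections recover the components. We study when it is surjective.

For a set $I$ let $1^{(I)}$ be the direct sum of $I$ copies of $1$, with inclusions $e_i$. For $J\subseteq I$ let $\varepsilon_J:1^{(I)}\to1$ be the identity on the summands in $J$ and zero on the others. Each $a\in G(1^{(I)})$ defines a finitely additive function
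\[\nu_a(J)=G(\varepsilon_J)(a)\in B.\]
We call $a$ \emph{discrete} if $\nu_a(\{i\})=0$ for all but finitely many $i$ and $\nu_a(I)=\sum_i\nu_a(\{i\})$.

\begin{lemma}\label{discrete}
$G$ preserves direct sums indexed by $I$ if and only if every element of $G(1^{(I)})$ is discrete.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, let $M=\bigoplus_iM_i$, with inclusions $\iota_i$ and projections $\pi_i$. Let $\delta:M\to1^{(I)}\otimes M$ be $e_i\otimes\iota_i$ on $M_i$. Then
\[(\varepsilon_I\otimes\id)\delta=\id,\qquad(\varepsilon_{\{i\}}\otimes\id)\delta=\iota_i\pi_i.\]
For $m\in G(M)$ write $G(\delta)(m)=\sum_{k=1}^ra_k\otimes m_k$. The elements $G(\iota_i\pi_i)(m)=\sum_k\nu_{a_k}(\{i\})m_k$ vanish for all but finitely many $i$. Their sum is $\sum_k\nu_{a_k}(I)m_k=m$. So the comparison map is surjective.
\end{proof}

\begin{lemma}\label{countable}
If the nilradical $\mathfrak n$ of $B$ is nilpotent, then $G$ preserves countable direct sums.
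\end{lemma}

\begin{proof}
The cokernel of the comparison map vanishes if it vanishes modulo $\mathfrak n$. Replacing $G$ by $G\otimes_BB/\mathfrak n$, we may assume that $B$ is reduced.

Let $a\in G(1^{(\NN)})$ and put $t_n=\nu_a(\{n,n+1,\dots\})$. Let $W$ be the direct sum of copies of $1$ indexed by the pairs $(n,l)$ with $1\le l\le n$, with projections $\pi_{n,l}$. Define $T:1^{(\NN)}\to W\otimes W$ by
\[Te_i=\sum_{n\le i}\ \sum_{l=1}^ne_{n,l}\otimes e_{n,l}.\]
Then $(\pi_{n,l}\otimes\pi_{n,l'})T$ equals $\varepsilon_{\{n,n+1,\dots\}}$ if $l=l'$, and is zero otherwise. Write $G(T)(a)=\sum_{k=1}^rw_k\otimes w'_k$. We obtain
\[\delta_{ll'}\,t_n=\sum_{k=1}^rG(\pi_{n,l})(w_k)\cdot G(\pi_{n,l'})(w'_k)\qquad(1\le l,l'\le n).\]
Thus the scalar $n\times n$ matrix with entry $t_n$ factors through $B^r$. For $n>r$ its determinant $t_n^n$ vanishes, so $t_n=0$. Since $\nu_a(\{n\})=t_n-t_{n+1}$, the element $a$ is discrete. Now apply Lemma \ref{discrete}.
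\end{proof}

The next step is the argument of \L o\'s and Eda from the theory of slender groups (\cite[Chapter III]{EM}; compare \cite{BZ}).

\begin{lemma}\label{los}
Suppose that $G$ preserves countable direct sums and that every countably complete ultrafilter on $I$ is principal. Then $G$ preserves direct sums indexed by $I$.
\end{lemma}

\begin{proof}
Fix $a\in G(1^{(I)})$ and put $\nu=\nu_a$. Let $J_0,J_1,\dots$ be pairwise disjoint subsets of $I$. Consider the morphism $1^{(I)}\to1^{(\NN)}$ which sends the summands in $J_n$ to the $n$th summand and all others to zero. The image of $a$ under this morphism is discrete. Hence $\nu(J_n)=0$ for large $n$, and $\nu(\bigcup_nJ_n)=\sum_n\nu(J_n)$.

Call a set \emph{null} if $\nu$ vanishes on all of its subsets. By the above, countable unions of null sets are null, and there is no infinite sequence of pairwise disjoint non-null sets. The Boolean algebra of subsets of $I$ modulo null sets therefore has no infinite family of pairwise disjoint non-zero elements. So it is finite.

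If $J$ represents an atom, then the sets $J'$ with $J\setminus J'$ null form a countably complete ultrafilter. It is principal, so $J$ becomes null after removing one point. It follows that the complement of some finite subset of $I$ is null. Thus $a$ is discrete.
\end{proof}

Recall that there is no measurable cardinal if and only if every countably complete ultrafilter is principal.

\begin{thm}\label{auto}
Assume that there is no measurable cardinal. Let $X$ be a quasi-compact quasi-separated scheme, and let $F:\Q(X)\to\Q(Y)$ be a tensor functor which preserves reflexive coequalizers. Suppose that one of the following holds:
\begin{enumerate}
\item The local rings of $Y$ have nilpotent nilradicals.
\item $F$ preserves colimits of sequences.
\end{enumerate}
Then $F\cong\Nm_p\circ g^*$ for some $(g,p)\in\Span(X,Y)$.
\end{thm}

\begin{proof}
Write $F\cong\Nm_p\circ G$ as in Theorem \ref{structure}. By Lemma \ref{colimits}, $G$ is right exact. We claim that each stalk $G_z:\Q(X)\to\M(\O_{Z,z})$ preserves countable direct sums. In the first case, the nilradical of $\O_{Z,z}$ is generated by that of $\O_{Y,p(z)}$, because $p$ is \'etale. So Lemma \ref{countable} applies. In the second case the claim follows from Lemma \ref{colimits}.

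By Lemma \ref{los}, every $G_z$ preserves all direct sums. Hence $G$ is cocontinuous, and $G\cong g^*$ by Theorem \ref{BC}.
\end{proof}

The same proof applies to the stacks of Remark \ref{stacks}.

\subsection{Counterexamples}

We now show that the hypotheses of Theorem \ref{auto} cannot be omitted. Let $x$ be a point of $X$, with residue field $k$. Every additive functor on $\M(k)$ is exact. Suppose that an additive tensor functor on $\M(k)$ fails to preserve a direct sum $k^{(I)}$. Its composite with pullback to $x$ is then a right exact tensor functor on $\Q(X)$ which is not sifted, so it is not of the form $\Nm_p\circ g^*$. The next two propositions therefore complete the proof of Theorem B.

\begin{prop}\label{measurable}
Let $\mathcal U$ be a non-principal countably complete ultrafilter on a set $I$, and let $K$ be the field $k^I/\mathcal U$. Then $V\mapsto V^I/\mathcal U$ is an additive tensor functor $\M(k)\to\M(K)$ which does not preserve the direct sum $k^{(I)}$.
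\end{prop}

\begin{proof}
Consider the natural map $(V^I/\mathcal U)\otimes_K(W^I/\mathcal U)\to(V\otimes W)^I/\mathcal U$. It is injective, because finitely many $K$-linearly independent classes have $k$-linearly independent components on a set in $\mathcal U$. It is surjective, because by countable completeness the ranks of any family of tensors are constant on a set in $\mathcal U$. Finally, $\mathcal U$ contains no finite set. So the class of the family of basis vectors $(e_i)_{i\in I}$ of $k^{(I)}$ is not a $K$-linear combination of constant families.
\end{proof}

The second counterexample needs no set-theoretic assumption. It uses a ring over which certain non-zero scalar matrices of arbitrary size factor through a free module of rank one, so that the proof of Lemma \ref{countable} breaks down.

\begin{prop}\label{exotic}
For every field $k$ there are a $k$-algebra $B$ and an additive tensor functor $\Phi:\M(k)\to\M(B)$ which does not preserve the direct sum $k^{(\NN)}$.
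\end{prop}

\begin{proof}
\emph{1. The ring.} Let $w$ run through the finite binary words, and put
\[R_n=k[b_w:|w|=n]/(b_w^2:|w|=n).\]
The homomorphisms $R_n\to R_{n+1}$ given by $b_w\mapsto b_{w0}b_{w1}$ are injective. In the union we have $b_w\ne0$, $b_w^2=0$ and $b_w=b_{w0}b_{w1}$.

Let $R'$ be any ring and $b\in R'$ an element with $b^2=0$. Let $H$ be the free $R'/b$-module on symbols $x_i,y_i$ for $i\in\NN$. Define a symmetric bilinear form $\beta:H\times H\to R'$ by $\beta(x_i,y_j)=\delta_{ij}b$ and $\beta(x_i,x_j)=\beta(y_i,y_j)=0$. Since $bH=0$, the rule
\[(r,h)(r',h')=\bigl(rr'+\beta(h,h'),\,rh'+r'h\bigr)\]
is associative, and it makes $R'\oplus H$ a ring containing $R'$.

Apply this construction successively to all the $b_w$ and take the union. We obtain a $k$-algebra $R$ in which, for each $b=b_w$, there are elements $x_i,y_i$ with
\begin{equation}\label{compress}
x_iy_j=\delta_{ij}b\qquad(i,j\in\NN).
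\end{equation}
Put $B=R^\NN$, and let $\m\subseteq B$ be generated by the constant sequences $b_w$. Then $\m^2=\m$. As in \cite{GR}, an \emph{almost isomorphism} is a map of $B$-modules whose kernel and cokernel are killed by $\m$.

\emph{2. A lax tensor functor.} Put $P(V)=(V\otimes_kR)^\NN$. This is an additive lax tensor functor to $\M(B)$ with $P(k)=B$. We claim that
\[\mu:P(V)\otimes_BP(W)\to P(V\otimes_kW)\]
is an almost isomorphism. Fix $b=b_w$ and $x_i,y_i$ as in \eqref{compress}.

If $t=(t_n)$ with finite sums $t_n=\sum_iv_{n,i}\otimes w_{n,i}$, then
\[bt=\mu\Bigl(\bigl(\textstyle\sum_ix_iv_{n,i}\bigr)_n\otimes\bigl(\sum_jy_jw_{n,j}\bigr)_n\Bigr).\]
So $b$ kills the cokernel.

Now let $\tau=\sum_{s=1}^rv^s\otimes w^s$ lie in the kernel. For each $n$ choose finitely many linearly independent $e_{n,i}\in V$ such that $v_n^s=\sum_ie_{n,i}\otimes c^s_{n,i}$ with $c^s_{n,i}\in R$. Then $\sum_sc^s_{n,i}w^s_n=0$ for all $n$ and $i$. Put
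\[e=\bigl(\textstyle\sum_ie_{n,i}\otimes x_i\bigr)_n\in P(V),\qquad c^s=\bigl(\sum_jy_jc^s_{n,j}\bigr)_n\in B.\]
We have $c^se=bv^s$ and $\sum_sc^sw^s=0$. Hence $b\tau=e\otimes\sum_sc^sw^s=0$, which proves the claim.

\emph{3. A factorization system.} For a $B$-module $M$ put $M^!=\m\otimes_B\m\otimes_BM$. We use two standard facts (\cite[Section 2.1]{GR}). The map $M^!\to M$ is an almost isomorphism. A map $r$ is an almost isomorphism if and only if $r^!$ is an isomorphism. It follows that almost isomorphisms are stable under tensor products, and that $\Hom(M^!,-)$ turns them into bijections.

Call $L\to M$ \emph{special} if the induced map from the pushout $L\sqcup_{L^!}M^!$ to $M$ is an isomorphism. Special maps are stable under composition and under tensoring with a module, hence under tensor products. They have the unique left lifting property with respect to almost isomorphisms, since $\Hom(L^!,-)$ and $\Hom(M^!,-)$ invert the latter.

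Every map $L\to N$ factors as
\[L\to M=L\sqcup_{L^!}N^!\to N.\]
Here $N^!\to M$ is a pushout of an almost isomorphism, so $M\to N$ is an almost isomorphism. Thus $M^!\cong N^!$, and $L\to M$ is special. By the lifting property, a factorization into a special map followed by an almost isomorphism is functorial and unique up to unique isomorphism.

\emph{4. The tensor functor.} Put $L(V)=V\otimes_kB$. Factor the tensor natural transformation $L\to P$ in this way as
\[L(V)\to\Phi(V)\to P(V).\]
The functor $\Phi$ is additive and $\Phi(k)=B$. In the sequence
\[L(V\otimes W)\to\Phi(V)\otimes\Phi(W)\to P(V\otimes W),\]
the first map is special, and the second is an almost isomorphism by step 2. So there is a unique isomorphism $\Phi(V)\otimes\Phi(W)\cong\Phi(V\otimes W)$ compatible with the maps from $L$ and to $P$. The same uniqueness shows that these isomorphisms are natural, associative, unital and symmetric. Hence $\Phi$ is a tensor functor.

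For $V=k^{(\NN)}$, the comparison map for the direct sum is $L(V)\to\Phi(V)$. If it were surjective, $\m$ would kill the cokernel of $L(V)\to P(V)$. But a sequence in the image of $L(V)$ involves only finitely many basis vectors, whereas $(e_n\otimes b_w)_n$ involves all of them.
\end{proof}

Finally we consider reflexive coequalizers.

\begin{prop}\label{needed}
For a quasi-compact quasi-separated scheme $X$ the following are equivalent:
\begin{enumerate}
\item For all $Y$, every tensor functor $\Q(X)\to\Q(Y)$ which preserves filtered colimits is sifted.
\item All local rings of $X$ are fields.
\end{enumerate}
\end{prop}

\begin{proof}
Assume 2. The space of $X$ is then profinite, so $X$ is the spectrum of an absolutely flat ring. Maps between finitely presented modules over such a ring have split kernel and image. Every map of modules is a filtered colimit of these. So an additive functor which preserves filtered colimits is right exact, and 1 follows from Theorem \ref{structure} and Lemma \ref{colimits}.

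Conversely, suppose that the local ring $(A,\m,k)$ of $X$ at $x$ is not a field. For an $A$-module $M$ put
\[\rad M=\bigcap_{\lambda:M\to A}\lambda^{-1}(\m),\qquad H(M)=M/\rad M.\]
Then $H$ is an additive functor to $\M(k)$, and $H(A)=k$. If $m\in\rad M$, then $m\otimes n\in\rad(M\otimes N)$ for all $n$. So there is a natural surjection $H(M)\otimes_kH(N)\to H(M\otimes_AN)$. It is injective, because the reductions of the functionals $\lambda\otimes\lambda'$ separate the points of its source and factor through its target. Thus $H$ is a tensor functor.

Extend $M\mapsto H(M_x)$ from $\Q_{\mathrm{fp}}(X)$ to $\Q(X)$ by filtered colimits. This is an additive tensor functor which preserves filtered colimits. The ideal of $\overline{\{x\}}$ has stalk $\m\ne0$ at $x$. So there is a map $M\to\O_X$ with $M$ finitely presented whose image at $x$ is an ideal $0\ne\mathfrak a\subseteq\m$. The map $H(M_x)\to H(A)=k$ is zero, but $H(A/\mathfrak a)=0$. Hence the functor is not right exact.
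\end{proof}

\section{Unnatural isomorphisms}

\subsection{Local functors}

Throughout this section $X$ is a quasi-compact quasi-separated scheme.

\begin{defi}
A functor $F:\Q(X)\to\Q(Y)$ is \emph{multiplicative} if it is cocontinuous, $F(\O_X)\cong\O_Y$, and $F(M\otimes N)$ is isomorphic to $F(M)\otimes F(N)$ for all $M,N$. We fix an identification $F(\O_X)=\O_Y$, but no other isomorphism.
\end{defi}

Let $j:U\hookrightarrow X$ be an affine open subscheme. Following \cite[Section 2.3]{BC}, a functor on $\Q(X)$ is \emph{$U$-local} if it inverts every morphism which is an isomorphism on $U$. We use the Eilenberg--Watts theorem in the form of \cite{NS}: evaluation at $R$ is an equivalence from cocontinuous functors $\M(R)\to\Q(Y)$ to objects of $\Q(Y)$ with an $R$-action.

\begin{lemma}\label{watts}
\begin{enumerate}
\item A $U$-local cocontinuous functor $F:\Q(X)\to\Q(Y)$ with $F(\O_X)=\O_Y$ is isomorphic to $f^*$ for some morphism $f:Y\to U\subseteq X$.
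\item Let $f,g:Y\to X$ be morphisms, and let $\alpha:f^*\to g^*$ be an isomorphism of functors which is the identity on $\O_X$. Then $f=g$ and $\alpha=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $U=\Spec R$. The maps $M\to j_*j^*M$ and $\colim j_*M_i\to j_*\colim M_i$ are isomorphisms on $U$. So $F\cong Fj_*j^*$, and $Fj_*$ is cocontinuous with $Fj_*(R)=\O_Y$. The $R$-action on $\O_Y$ is a homomorphism $R\to\Gamma(Y,\O_Y)$, and $Fj_*$ is the corresponding pullback.

2. Comparing the supports of $f^*\O_Z$ and $g^*\O_Z$ gives $f^{-1}(Z)=g^{-1}(Z)$ for every closed subset $Z\subseteq X$. Locally on $Y$, both morphisms therefore factor through the same affine open $U=\Spec R$. Both functors are then $U$-local, so $\alpha$ is determined by $\alpha j_*$. The latter is the identity on $R$. Hence the two $R$-actions on $\O_Y$ agree, and $\alpha j_*=\id$.
\end{proof}

\subsection{Local rings}

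Let $A$ be a local ring with residue field $k$, and let $F:\Q(X)\to\M(A)$ be multiplicative. In the next three lemmas we assume that $X$ is noetherian.

\begin{lemma}\label{adapted}
There is a non-empty affine open $j:U\hookrightarrow X$ such that $F$ kills every module which vanishes on $U$. For such a $U$ the following hold:
\begin{enumerate}
\item $F$ turns morphisms which are surjective on $U$ into surjections.
\item $F$ inverts epimorphisms which are isomorphisms on $U$.
\item The map $A=F(\O_X)\to F(j_*\O_U)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite affine open cover $(U_s)$, and let $I_s$ be the ideal of the reduced complement of $U_s$. Then $\sum_sI_s=\O_X$. Since $A$ is local, some $F(I_s)\to A$ is surjective. Put $U=U_s$ and $I=I_s$, so that $F(\O_X/I)=0$.

If $IM=0$, then $F(M)\cong F(M)\otimes F(\O_X/I)=0$. Every module vanishing on $U$ is a filtered colimit of finite extensions of such modules, so $F$ kills it. In particular $U\ne\emptyset$. Statements 1 and 2 follow from right exactness.

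The module $j_*\O_U$ is the filtered union of its coherent submodules $N$ containing the image of $\O_X$. By 1, the map $A\to F(N)$ is surjective. The evaluation $N^\vee\otimes N\to\O_X$ is an isomorphism on $U$, so $F(N^\vee)\otimes F(N)$ surjects onto $A$. Thus $F(N)$ is a faithful module, and $A\to F(N)$ is bijective. Passing to the colimit gives 3.
\end{proof}

\begin{lemma}\label{ideal}
Suppose that $X$ is integral, and let $J\subseteq\O_X$ be a non-zero coherent ideal. There are a coherent torsion module $T$ and a homomorphism $A\to F(J)$ whose cokernel is a quotient of $F(T)$.
\end{lemma}

\begin{proof}
Take $U=\Spec R$ as in Lemma \ref{adapted}, and regard $\B=j_*\O_U$ as a subsheaf of the sheaf of rational functions. The epimorphism $J\otimes\B\to J\B$ is an isomorphism on $U$. Hence
\[F(J\B)\cong F(J)\otimes F(\B)\cong F(J).\]
For each non-empty affine open $V$, the sections of $J\B$ over $V$ form a non-zero $R$-submodule of the fraction field of $R$. They therefore include a non-zero element of $R$. Taking the product of such elements over a finite cover, we find $0\ne a\in R$ which is a global section of $J\B$.

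Let $T$ be the image of $J$ in $J\B/a\B$. It is coherent and torsion, and it agrees with $J\B/a\B$ on $U$. So $F(J\B/a\B)$ is a quotient of $F(T)$. Now apply $F$ to the exact sequence $\B\xrightarrow{a}J\B\to J\B/a\B\to0$.
\end{proof}

Let $Z\subseteq X$ be a closed subscheme. Then $A_Z=F(\O_Z)$ is a quotient of $A$, and $F(M)\cong F(M)\otimes A_Z$ for every $M\in\Q(Z)$. So $F$ restricts to a multiplicative functor $\Q(Z)\to\M(A_Z)$, where $A_Z$ is local or zero. This allows us to apply Lemma \ref{ideal} to integral closed subschemes.

\begin{lemma}\label{finite}
\begin{enumerate}
\item If $M$ is coherent, then $F(M)$ is finitely generated.
\item Let $U$ be as in Lemma \ref{adapted}, and let $I\subseteq\O_X$ be a coherent ideal with $I|_U=\O_U$. Then $F(I)\cong A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $M$ is a counterexample with minimal support. It has a finite filtration whose quotients are non-zero ideals $J\subseteq\O_Z$, for integral closed subschemes $Z$ contained in the support of $M$ (\cite[Tag 01YF]{Sta}). By minimality, $F(T)$ is finitely generated for every coherent torsion module $T$ on such a $Z$. By Lemma \ref{ideal}, each $F(J)$ is finitely generated. Since $F$ is right exact, so is $F(M)$, a contradiction.

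2. The map $F(I)\to A$ is surjective, so it suffices to show that $F(I)$ is cyclic. By part 1 and Nakayama's lemma, we may replace $F$ by $F\otimes_Ak$ and assume that $A=k$.

Choose a closed subscheme $Z$ which is minimal with $F(\O_Z)\ne0$. Then $F(\O_Z)=k$, and $F$ kills every $\O_Z$-module which is annihilated by a non-zero ideal of $\O_Z$. If two non-zero ideals $J,J'\subseteq\O_Z$ had product zero, then $F$ would kill $J$ and $\O_Z/J$, hence also $\O_Z$. Therefore $Z$ is integral, and $F$ kills all coherent torsion modules on $Z$.

Since $F(\O_Z)\neq0$, the scheme $Z$ meets $U$. So $I\O_Z\ne0$. The epimorphism $I\otimes\O_Z\to I\O_Z$ is an isomorphism on $U$, which gives
\[F(I)\cong F(I\otimes\O_Z)\cong F(I\O_Z).\]
By Lemma \ref{ideal}, the last space has dimension at most one.
\end{proof}

\begin{prop}\label{local}
For every quasi-compact quasi-separated $X$, the functor $F$ is $U$-local for some affine open $U\subseteq X$.
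\end{prop}

\begin{proof}
First let $X$ be noetherian, and take $U$ as in Lemma \ref{adapted}. That lemma handles epimorphisms. So it suffices to treat an inclusion $M\subseteq N$ which is an equality on $U$. Writing $N$ as the union of its coherent submodules and intersecting these with $M$, we may assume that $N$ is coherent.

Let $I$ be the annihilator of $N/M$. The maps $I\otimes N\to M\to N$ are surjective on $U$. They give surjections
\[F(I\otimes N)\to F(M)\to F(N).\]
By Lemma \ref{finite}, $F(N)$ is finitely generated and $F(I\otimes N)\cong F(I)\otimes F(N)\cong F(N)$. A surjective endomorphism of a finitely generated module over a commutative ring is bijective. Hence the composite is bijective, and so is $F(M)\to F(N)$.

In general there is an affine morphism $h:X\to X_0$ to a noetherian scheme (\cite[Theorem C.9]{TT}). The functor $Fh^*$ is multiplicative, so it is $U_0$-local for some affine open $U_0\subseteq X_0$. Put $U=h^{-1}(U_0)$. Let $K(M)$ be the kernel of the surjective counit $h^*h_*M\to M$. We obtain a functorial exact sequence
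\[h^*h_*K(M)\to h^*h_*M\to M\to0.\]
If $\phi$ is an isomorphism on $U$, then $h_*\phi$ and $h_*K(\phi)$ are isomorphisms on $U_0$. Applying $F$ to the sequence shows that $F(\phi)$ is an isomorphism.
\end{proof}

\subsection{Arbitrary schemes}

\begin{thm}\label{unnatural}
Let $X$ be a quasi-compact quasi-separated scheme and $Y$ any scheme. Every multiplicative functor $F:\Q(X)\to\Q(Y)$ is isomorphic to $f^*$ for a unique morphism $f:Y\to X$. The isomorphism is unique if we require it to be the identity on $\O_X$.
\end{thm}

\begin{proof}
Any isomorphism can be rescaled by a unit of $\Gamma(Y,\O_Y)$ so that it becomes the identity on $\O_X$. Both uniqueness statements then follow from Lemma \ref{watts}(2). They allow us to glue, so it suffices to prove existence locally on $Y$.

By Proposition \ref{local} and Lemma \ref{watts}(1), each stalk $F_y$ is the pullback along a morphism $f_y:\Spec\O_{Y,y}\to X$. For an affine open $U\subseteq X$ with reduced complement $Z$, the module $F(\O_Z)$ is a quotient of $\O_Y$. Let $Y_U$ be the open complement of its support. Then $y\in Y_U$ if and only if $f_y$ factors through $U$.

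The sets $Y_U$ therefore cover $Y$. Over $Y_U$ the functor $F$ is $U$-local, as can be checked on stalks. By Lemma \ref{watts}(1), it is a pullback there.
\end{proof}

\begin{rem}
Cocontinuity cannot be weakened in this theorem as it was in Theorems A and B. On $\mathbb Q$-vector spaces, the double dual is exact and preserves tensor products up to unnatural isomorphism, by counting dimensions. It does not preserve infinite direct sums.

The functor $V\mapsto V\oplus\Lambda^2V\oplus\Lambda^2V$ is sifted and squares dimensions, so it also preserves tensor products up to unnatural isomorphism. It is not a norm of a pullback. Such a norm would have degree two, and would send the endomorphism $2$ of $\mathbb Q$ to $4$.
\end{rem}

\begin{thebibliography}{GNR}

\bibitem[BC]{BC} M. Brandenburg, A. Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, J. Algebra 399, 2014, pp. 675--692, arXiv:1202.5147
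\bibitem[BH]{BH} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425, 2021, arXiv:1711.03061
\bibitem[Bha]{Bha} B. Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4, 2016, arXiv:1404.7483
\bibitem[Bla]{Bla} A. Blass, \emph{Exact functors and measurable cardinals}, Pacific J. Math. 63, 1976, pp. 335--346
\bibitem[B\v Z]{BZ} S. Breaz, J. \v Zemli\v cka, \emph{The defect functor of a homomorphism and direct unions}, arXiv:1408.2016
\bibitem[EM]{EM} P. Eklof, A. Mekler, \emph{Almost Free Modules}, revised edition, North-Holland, 2002
\bibitem[Fer]{Fer} D. Ferrand, \emph{Un foncteur norme}, Bull. Soc. Math. France 126, 1998, pp. 1--49
\bibitem[GD]{EGA} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Grundlehren 166, Springer, 1971
\bibitem[GNR]{GNR} P. Gille, E. Neher, C. Ruether, \emph{The norm functor over schemes}, arXiv:2401.15051
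\bibitem[GR]{GR} O. Gabber, L. Ramero, \emph{Almost Ring Theory}, Lecture Notes in Mathematics 1800, Springer, 2003
\bibitem[HR]{HR} J. Hall, D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13, 2019, pp. 1633--1675
\bibitem[IO]{IO} D. Ito, N. Olander, \emph{Bondal--Orlov reconstruction for tame stacks with trivial generic stabilizer}, arXiv:2609.28867
\bibitem[KO]{KO} M.-A. Knus, M. Ojanguren, \emph{A norm for modules and algebras}, Math. Z. 142, 1975, pp. 33--45
\bibitem[Lur]{Lur} J. Lurie, \emph{Tannaka duality for geometric stacks}, arXiv:math/0412266
\bibitem[NS]{NS} A. Nyman, S. P. Smith, \emph{A generalization of Watts's Theorem: right exact functors on module categories}, arXiv:0806.0832
\bibitem[Nym]{Nym} A. Nyman, \emph{The Eilenberg--Watts theorem over schemes}, arXiv:0902.4886
\bibitem[Sch]{Sch} D. Sch\"appi, \emph{A characterization of categories of coherent sheaves of certain algebraic stacks}, arXiv:1206.2764
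\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}
\bibitem[Ste]{Ste} G. Stefanich, \emph{Tannaka duality and $1$-affineness}, arXiv:2311.04515
\bibitem[Trn]{Trn} V. Trnkov\'a, \emph{On descriptive classification of set-functors I, II}, Comment. Math. Univ. Carolinae 12, 1971
\bibitem[TT]{TT} R. W. Thomason, T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, pp. 247--435

\end{thebibliography}
\end{document}
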